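\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{\textbf{\Large Indiscernible arrays and fixed points of affine maps:\\ a short proof of Levi's theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a three-dimensional indiscernible array in a stable theory, in which every $m\times n\times p$ box has Morley rank $m+n+p-2$. Answering a question of Hrushovski and Zilber, Levi proved that the entries of $F$ are interalgebraic with $a_ib_jc_k$ in a group, or with $a_i(b_j+c_k)$ or $(a_i-b_j)/(c_k-b_j)$ in a field. We give a short proof of this theorem. The two field cases come from one observation: the affine maps that relate parallel lines within a layer of the array have a common fixed point, possibly at infinity. We also recover Levi's decomposition of rational functions in three variables.
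\end{abstract}

\section{Introduction}

\subsubsection*{Rational functions with an algebraic constraint}

Fix an algebraically closed field $\Bbbk$ of characteristic zero. For a rational function $P$ that depends on each of its $n$ variables, let $d(P)$ be the dimension of the set of $2^n$-tuples of values that $P$ takes on grids $\{x_1,x_1'\}\times\dots\times\{x_n,x_n'\}$. An inequality $d(P)<2n$ is called an algebraic constraint. For polynomials in two variables, Tao \cite[Theorem 41]{Tao} showed that a constraint forces $P$ to be a function of a sum or of a product of univariate polynomials. Hrushovski, as reported in \cite{Levi}, treated rational functions in two variables by means of the group configuration theorem. In three variables Levi obtained the following.

\begin{thm}[{\cite[Theorem 6.2]{Levi}}]\label{thm:intro}
Suppose that $P\in\Bbbk(x,y,z)$ depends on each variable and that $d(P)=4$. Then there are non-constant rational maps $\overline P,\pi,q,r_1,r_2,r_3$ such that $P=\pi\circ\overline P$ and, after a permutation of the variables, $q\circ\overline P$ is one of:
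\begin{enumerate}
\item $r_1(x)*r_2(y)*r_3(z)$, in a one-dimensional algebraic group $(G,*)$;
\item $r_1(x)\,(r_2(y)+r_3(z))^N$, for some $N\geq1$;
\item $(r_1(x)-r_2(y))/(r_3(z)-r_2(y))$.
\end{enumerate}
\end{thm}

This is a consequence of the main theorem of \cite{Levi}, which is our subject.

\subsubsection*{Indiscernible arrays}

Hrushovski and Zilber \cite[6.3]{HZ} showed that a two-dimensional indiscernible array with rank function $m+n-1$ comes from a group, and that one with rank function $m+2n-2$ comes from the affine group of a field. They asked \cite[6.5]{HZ} whether a three-dimensional array with rank function $m+n+p-2$ must come from $a_ib_jc_k$ or from $a_i(b_j+c_k)$. Levi found a third possibility, the twisted form, and proved that it completes the list (Theorem \ref{thm:main} below). We know of no proof other than his.

Like Levi, we apply the two-dimensional result once, to the diagonal $(f_{ijj})$. In the main case this lets us write the entries as $g_{jk}(a_i)$ for affine maps $g_{jk}$. The bulk of his proof goes into identifying these maps. It consists of an argument that permutes long products and counts conjugates \cite[Lemma 4.1]{Levi}, three computations with the coefficients \cite[Lemma 4.2]{Levi}, and a case analysis that decides which computation applies \cite[Theorem 5.5]{Levi}.

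We replace all of this by Lemmas \ref{lem:centre} and \ref{lem:field}. The maps $g_{j'k}g_{jk}^{-1}$ lie in the stabilizer of their own type. This is a group of rank one, so they share a fixed point $\gamma$, possibly $\infty$. In the same way the maps $g_{jk'}g_{jk}^{-1}$ share a fixed point $\beta$. If both points are finite, put $b_j=g_{jk}^{-1}(\beta)$ and $c_k=g_{jk}^{-1}(\gamma)$; the twisted form then just says that affine maps preserve ratios. If one point is $\infty$, we get the field form. No equations have to be solved.

There are two smaller simplifications. The frames and their bases in \cite{Levi} give way to the rank of four entries. The pigeonhole construction of \cite[Lemma 5.1]{Levi} is avoided by working over one spare line of the array.

Section 2 states the theorem, and Section 3 separates the three forms. Sections 4 and 5 show that there are no others. Section 6 deduces Theorem \ref{thm:intro}.

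\subsubsection*{Acknowledgments}

The theorems and the twisted example are Levi's. So are the ideas of distinguishing the cases on the unit cube, passing to the diagonal, and returning to the whole array with Ramsey's theorem. Lemmas \ref{lem:group} and \ref{lem:diag} and Section 6 adapt his arguments, and Lemma \ref{lem:centre} is a geometric version of his Lemma 4.1 with a different proof. No result proved in \cite{Levi} is assumed. Using stabilizers to study a pairwise independent triple $x,y,yx$ is a standard device of stable group theory; see for instance Ziegler \cite{Ziegler}.

\section{Preliminaries}

Throughout, $\mathcal U$ is a monster model of a stable theory, with imaginaries and with $\acl(\emptyset)=\dcl(\emptyset)$. We refer to \cite{Pillay} for background. Definable means $\emptyset$-definable, rank means Morley rank, $\N=\{1,2,\dots\}$, and $x\sim y$ abbreviates $\acl(x)=\acl(y)$. Every tuple whose rank we compute is algebraic over finitely many elements of rank $1$, so rank is additive and detects forking.

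\begin{defn}
A family of tuples indexed by $\N^n$ is \emph{indiscernible} (over $C$) if its type (over $C$) does not change when a strictly increasing map is applied to any one of the indices. It is an \emph{$n$-indiscernible array} if, in addition, its entries have rank $1$. The \emph{rank function} $\alpha_F(m_1,\dots,m_n)$ of such an array $F$ is the rank of an $m_1\times\dots\times m_n$ box of entries.
\end{defn}

The index positions are called \emph{directions}. A \emph{layer} consists of the entries in which one index has a given value.

The group configuration theorem produces its group over auxiliary parameters. By \emph{naming parameters} we mean adding constants for an algebraically closed set that is independent of the array. Since types over $\emptyset$ are stationary, this preserves indiscernibility and the rank of every tuple of entries.

We use two known facts. For a field $K$, let $\Aff(K)$ be the group of maps $x\mapsto vx+w$ with $v\neq0$. We call $v$ the \emph{slope} of the map.

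\begin{fact}[{\cite[6.3]{HZ}}]\label{fact:HZ}
Let $\lambda\in\{1,2\}$, and let $(f_{ij})$ be a $2$-indiscernible array with rank function $m+\lambda(n-1)$ for $m,n\geq2$. After naming parameters, there are a definable action of a group $G$ on a set $X$, and elements $a_i\in X$ and $g_j\in G$, such that $f_{ij}\sim g_ja_i$ for all $i,j$, and:
\begin{enumerate}
\item if $\lambda=1$, then $G$ has rank $1$ and acts on $X=G$ by left multiplication;
\item if $\lambda=2$, then $X$ is a definable field $K$ of rank $1$ and $G=\Aff(K)$.
\end{enumerate}
\end{fact}

This is also the input to Levi's proof \cite[Fact 2.2]{Levi}, where the parameters and the rank of $K$ are left implicit. Our proof of the main theorem names no parameters except those supplied by one application of this fact.

\begin{fact}[{see \cite[Section 7.1]{Marker}}]\label{fact:stab}
Let $G$ be a definable group of finite rank and $p$ a complete type over $\emptyset$ in $G$. Let $\Stab(p)$ be the set of $h\in G$ such that, for some $x$, both $x$ and $hx$ realize the non-forking extension of $p$ over $h$. Then $\Stab(p)$ is a definable subgroup of rank at most $\RM(p)$.
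\end{fact}

\begin{defn}\label{def:forms}
A $3$-indiscernible array $(f_{ijk})$ has the indicated form if, after naming parameters, $f_{ijk}\sim t_{ijk}$ for all $i,j,k$, where $t_{ijk}$ is as follows.
\begin{enumerate}
\item \emph{Group form:} $t_{ijk}=a_ib_jc_k$ in a definable group of rank $1$.
\item \emph{Field form:} $t_{ijk}=a_i(b_j+c_k)$ in a definable field, up to a permutation of the directions.
\item \emph{Twisted form:} $t_{ijk}=(a_i-b_j)/(c_k-b_j)$ in a definable field, where the $a_i,b_j,c_k$ form an independent set.
\end{enumerate}
\end{defn}

In (3) we have changed the sign of Levi's $b_j$, so that $t_{ijk}$ is the affine ratio of three points. Exchanging $a$ with $c$ turns the ratio $t$ into $1/t$, and exchanging $b$ with $c$ turns it into $1-t$. Hence the twisted form, like the field form, is preserved by permutations of the directions.

\begin{thm}[{Levi \cite[Theorems 2.5 and 5.5]{Levi}}]\label{thm:main}
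A $3$-indiscernible array $F=(f_{ijk})$ with $\alpha_F(m,n,p)=m+n+p-2$ has exactly one of the group form, the field form and the twisted form. All three occur.
\end{thm}

In Sections 3--5, $F$ denotes an array satisfying the hypothesis of this theorem.

\section{The three forms: a dividing line}

We begin with the basic independence property of $F$.

\begin{lem}\label{lem:new}
An entry of a layer of $F$ is not algebraic over the union of the other layers parallel to it.
\end{lem}

\begin{proof}
The layers in any one direction form an indiscernible sequence, and so, by stability, an indiscernible set. Thus the type of $F$ is invariant under permuting the values of any index. If the lemma failed, say in the first direction, then $f_{m+1,1,1}$ would be algebraic over the initial $m\times n\times p$ box for some $m,n,p$. Permuting the values of the other two indices, so would the whole $(m+1)\times n\times p$ box. But that box has larger rank.
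\end{proof}

The \emph{unit cube} $\{f_{ijk}: i,j,k\leq2\}$ has rank $4$. Consider three of its diagonal rectangles:
\[
R_1=(f_{111},f_{211},f_{122},f_{222}),\quad
R_2=(f_{111},f_{121},f_{212},f_{222}),\quad
R_3=(f_{111},f_{112},f_{221},f_{222}).
\]
By Lemma \ref{lem:new}, the first three entries of each are independent.

\begin{defn}
Direction $s$ is \emph{flat} if $\RM(R_s)=3$.
\end{defn}

So direction $s$ is not flat exactly when the unit cube is algebraic over $R_s$. The next two lemmas show that the forms exclude one another and that they all occur.

\begin{lem}\label{lem:divide}
The number of flat directions of $F$ is at least two in the group form, one in the field form, and zero in the twisted form.
\end{lem}

\begin{proof}
We may replace $f_{ijk}$ by $t_{ijk}$. In the group form,
\[
t_{211}t_{111}^{-1}=t_{222}t_{122}^{-1}\qquad\text{and}\qquad t_{111}^{-1}t_{112}=t_{221}^{-1}t_{222},
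\]
so directions $1$ and $3$ are flat.

For $t_{ijk}=a_i(b_j+c_k)$ the first identity still holds. On the other hand, $R_2$ determines $a_2/a_1=(t_{222}-t_{212})/(t_{121}-t_{111})$, and hence the unit cube. By symmetry so does $R_3$.

In the twisted form, applying one affine map to all the $a_i,b_j,c_k$ changes no $t_{ijk}$, so we may compute with $a_1=0$ and $a_2=1$. Then $t_{1jj}$ and $t_{2jj}$ determine the affine map $x\mapsto(x-b_j)/(c_j-b_j)$, and with it $b_j$ and $c_j$. Thus $R_1$ determines the unit cube. By symmetry so do $R_2$ and $R_3$.
\end{proof}

\begin{lem}\label{lem:exist}
Let $a_i,b_j,c_k$ be algebraically independent elements of an algebraically closed field. Each of $a_ib_jc_k$, $a_i(b_j+c_k)$ and $(a_i-b_j)/(c_k-b_j)$ defines a $3$-indiscernible array $(t_{ijk})$ with rank function $m+n+p-2$.
\end{lem}

\begin{proof}
Indiscernibility is clear. The $m+n+p-2$ entries $t_{i11},t_{1j1},t_{11k}$ of a box are independent, since each in turn involves a new variable. For the upper bound, it is enough to change the $a_i,b_j,c_k$ so that $b_1,c_1\in\dcl(\emptyset)$ while every $t_{ijk}$ stays the same. In a group, use
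\[
a_ib_jc_k=(a_ib_1c_1)(c_1^{-1}b_1^{-1}b_jc_1)(c_1^{-1}c_k).
\]
In the field form, use $sa_i$, $(b_j-b_1)/s$ and $(c_k+b_1)/s$, where $s=b_1+c_1$. In the twisted form, apply the affine map that sends $b_1,c_1$ to $0,1$.
\end{proof}

\section{Indiscernible arrays generated by a group action}

In this section we classify $F$ under an extra assumption, which Section 5 will remove.

\begin{defn}
Let $(G,X)$ be an action as in Fact \ref{fact:HZ}(1) or (2). We say that $G$ \emph{generates} $F$ if there are elements $a_i\in X$ and an indiscernible family $(g_{jk})$ in $G$ such that
\[
f_{ijk}\sim t_{ijk}:=g_{jk}a_i\qquad\text{for all }i,j,k.
\]
The elements $g_{j'k'}g_{jk}^{-1}$ are then called \emph{transitions}.
\end{defn}

The transition $g_{j'k'}g_{jk}^{-1}$ sends $t_{ijk}$ to $t_{ij'k'}$ for every $i$. It is therefore definable from these pairs for any two values of $i$. Indeed, an element of $G$ is determined by its values at two points, and $t_{ijk}\neq t_{i'jk}$ for $i\neq i'$ by Lemma \ref{lem:new}.

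\begin{lem}\label{lem:rank}
Suppose that $G$ generates $F$. Let $Q$ be a tuple of entries with $\RM(Q)=3$ that meets both of the layers $i=1$ and $i=2$. If a finite tuple $e$ of transitions is algebraic over $Q$, then $\RM(e)\leq1$.
\end{lem}

\begin{proof}
The tuple $e$ is also algebraic over the layers $i=3,4$, so $\RM(Q/e)\geq2$ by Lemma \ref{lem:new}. Hence $\RM(e)=\RM(Q)-\RM(Q/e)\leq1$.
\end{proof}

\begin{lem}\label{lem:group}
If a group of rank $1$ generates $F$ and direction $3$ is flat, then $F$ has the group form.
\end{lem}

\begin{proof}
Put $h_j=g_{j2}g_{j1}^{-1}$. Both $h_1=t_{112}t_{111}^{-1}$ and $h_2=t_{222}t_{221}^{-1}$ are algebraic over $R_3$, so $\RM(h_1,h_2)\leq1$ by Lemma \ref{lem:rank}. As $h_1$ and $h_2$ have the same rank, $h_2\in\acl(h_1)$. The indiscernible sequence $(h_j)$ is therefore constant. By indiscernibility, $g_{jk}g_{j1}^{-1}=g_{1k}g_{11}^{-1}$ for all $j,k$, and so
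\[
f_{ijk}\sim t_{ijk}^{-1}=a_i^{-1}\cdot g_{j1}^{-1}\cdot(g_{11}g_{1k}^{-1}).\qedhere
\]
\end{proof}

We turn to $G=\Aff(K)$. The \emph{centre} of an element $g\neq1$ is $\infty$ if $g$ is a translation, and is its unique fixed point in $K$ otherwise.

\begin{lem}\label{lem:centre}
If $\Aff(K)$ generates $F$, then all the transitions $g_{j'k}g_{jk}^{-1}$ with $j<j'$ have the same centre. This centre is $\infty$ or belongs to $\dcl(\emptyset)$.
\end{lem}

\begin{proof}
By indiscernibility these transitions have a common type $p$. Among them are
\[
x=g_{21}g_{11}^{-1},\qquad y=g_{31}g_{21}^{-1},\qquad yx=g_{31}g_{11}^{-1}.
\]
Lemma \ref{lem:rank}, applied to $x$ and the face $(f_{ij1}:i,j\leq2)$, gives $\RM(p)\leq1$. Let $C$ be the algebraic closure of the layers $j=2,3$. Then $y\in C$. Neither $x$ nor $yx$ lies in $C$, because
\[
x^{-1}t_{121}=(yx)^{-1}t_{131}=t_{111}\notin C
\]
by Lemma \ref{lem:new}. So $p$ has rank $1$, and each of $x$ and $yx$ is independent of $y$. Hence $y$ belongs to $H=\Stab(p)$. By Fact \ref{fact:stab}, $H$ has rank at most $1$, and being definable it also contains $x$.

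If $x$ is a translation, then so is every realization of $p$, and we are done. Assume it is not. Then the slope $v$ of $x$ is not in $\acl(\emptyset)$: otherwise $y$ and $yx$ would also have slope $v$, giving $v^2=v$ and $v=1$. So the slope homomorphism $H\to K^\times$ has infinite image. If its kernel contained a non-trivial translation, conjugation by $H$ would produce infinitely many, and $H$ would have rank at least $2$. Thus $H$ embeds in $K^\times$ and is commutative.

It follows that $y$ fixes the unique fixed point $\gamma$ of $x$. So $\gamma$ is the centre of both, and $\gamma\in\dcl(x)\cap\dcl(y)\subseteq\acl(\emptyset)=\dcl(\emptyset)$. Therefore $\gamma$ is the centre of every realization of $p$.
\end{proof}

\begin{lem}\label{lem:field}
If $\Aff(K)$ generates $F$ and direction $1$ is not flat, then $F$ has the field form or the twisted form.
\end{lem}

\begin{proof}
Let $\gamma$ be the common centre of the transitions $g_{j'k}g_{jk}^{-1}$ with $j<j'$. By symmetry, the transitions $g_{jk'}g_{jk}^{-1}$ with $k<k'$ have a common centre $\beta$.

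If $\beta=\gamma$, then $g_{22}g_{11}^{-1}=(g_{22}g_{21}^{-1})(g_{21}g_{11}^{-1})$ is a translation or fixes a point of $\dcl(\emptyset)$. It is then determined by the fact that it sends $t_{111}$ to $t_{122}$. Since it sends $t_{211}$ to $t_{222}$, direction $1$ is flat, contrary to assumption. So $\beta\neq\gamma$.

Exchanging the last two directions if necessary, assume that $\beta\neq\infty$. Then $b_j:=g_{jk}^{-1}(\beta)$ does not depend on $k$.

If $\gamma=\infty$, the slope $c_k$ of $g_{jk}$ does not depend on $j$, and
\[
t_{ijk}-\beta=g_{jk}(a_i)-g_{jk}(b_j)=c_k(a_i-b_j).
\]
This is the field form.

If $\gamma\neq\infty$, then $c_k:=g_{jk}^{-1}(\gamma)$ does not depend on $j$. The affine map $g_{jk}$ sends $a_i,b_j,c_k$ to $t_{ijk},\beta,\gamma$, so
\[
\frac{t_{ijk}-\beta}{\gamma-\beta}=\frac{a_i-b_j}{c_k-b_j}.
\]
To obtain independence, apply one affine map to all the $a_i,b_j,c_k$ so that $\RM(a_1,a_2/F)=2$. The ratios do not change. For $m\geq2$, the $m+n+p$ elements $a_1,\dots,a_m$, $b_1,\dots,b_n$, $c_1,\dots,c_p$ of $K$ now have joint rank at least $\alpha_F(m,n,p)+2=m+n+p$, so they are independent. This is the twisted form.
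\end{proof}

\section{Main Theorem}

It remains to find a group that generates $F$. It comes from the diagonal.

\begin{lem}\label{lem:diag}
For $m,n\geq2$, the rank function of the $2$-indiscernible array $(f_{ijj})$ is $m+n-1$ if direction $1$ is flat, and $m+2n-2$ otherwise.
\end{lem}

\begin{proof}
In the flat case $f_{ijj}\in\acl(f_{111},f_{i11},f_{1jj})$ for all $i,j$. So an $m\times n$ box is algebraic over the $m+n-1$ entries of its first row and column, and these are independent by Lemma \ref{lem:new}.

Otherwise the unit cube is algebraic over $R_1$. By indiscernibility, $f_{ijk}\in\acl(f_{ijj},f_{i'jj},f_{ikk},f_{i'kk})$ whenever $i\neq i'$. So an $m\times n$ box of the diagonal has the same rank as an $m\times n\times n$ box of $F$.
\end{proof}

\begin{lem}\label{lem:generate}
After naming parameters, $F$ is generated by a group of rank $1$ if direction $1$ is flat, and by some $\Aff(K)$ otherwise.
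\end{lem}

\begin{proof}
By compactness, extend $F$ indiscernibly so that $j$ and $k$ also take the value $0$. Lemma \ref{lem:diag} and Fact \ref{fact:HZ} give an action of the stated kind with $f_{ijj}\sim g_ja_i$ for all $i\geq1$ and $j\geq0$. After an automorphism fixing the diagonal, the parameters are independent of the whole extended array, and we name them. Replacing $a_i$ by $g_0a_i$ and $g_j$ by $g_jg_0^{-1}$, we may assume that $a_i\sim f_{i00}$.

Write $L_{jk}$ for the line $(f_{ijk})_{i\in\N}$, and let $A=\acl(L_{00})$. Then $A$ contains every $a_i$. The family $(L_{jk})_{j,k\geq1}$ is indiscernible over $L_{00}$, hence over $A$. (A sequence indiscernible over a set is indiscernible over its algebraic closure; apply this to the rows and to the columns.) So for all $j,k\geq1$ we can choose $g_{jk}$ such that $(L_{jk},g_{jk})$ realizes $q=\tp(L_{11},g_1/A)$.

By Ramsey's theorem and compactness, applied first to the rows and then to the columns, extract from these pairs an $A$-indiscernible family $(L'_{jk},g'_{jk})$. Each pair still realizes $q$. The family $(L'_{jk})$ has the same type over $A$ as $(L_{jk})$, since the latter was already indiscernible over $A$. After an automorphism over $A$ we thus have $L'_{jk}=L_{jk}$. The type $q$ now gives $f_{ijk}\sim g'_{jk}a_i$ for all $i,j,k\geq1$.
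\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If all three directions are flat, $F$ has the group form by Lemmas \ref{lem:generate} and \ref{lem:group}. Otherwise, permute the directions so that the first is not flat. Then $F$ has the field form or the twisted form by Lemmas \ref{lem:generate} and \ref{lem:field}. The forms exclude one another by Lemma \ref{lem:divide}, and all occur by Lemma \ref{lem:exist}.
\end{proof}

\section{Application}

For completeness we deduce Theorem \ref{thm:intro}, for arbitrary curves as in \cite{Levi}. We use that, in an algebraically closed field, a definable group is definably isomorphic to an algebraic group, and an infinite definable field is definably isomorphic to the ambient field \cite[Chapter 4]{Poizat}.

\begin{thm}
Let $V_1,V_2,V_3,U$ be irreducible curves over $\Bbbk$. Let $P:V_1\times V_2\times V_3\dashrightarrow U$ be a rational map that depends on each variable and has $d(P)=4$. Then the conclusion of Theorem \ref{thm:intro} holds, with $\overline P$ taking values in a curve $\overline U$. If the $V_s$ are lines, $\overline U$ can be taken to be a line.
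\end{thm}

\begin{proof}
Work over $\Bbbk$. Take independent generic points $u_i\in V_1$, $v_j\in V_2$, $w_k\in V_3$, and put $f_{ijk}=P(u_i,v_j,w_k)$. The entries $f_{i11},f_{1j1},f_{11k}$ are independent, since each in turn involves a new variable. For the same reason, those outside an initial box are independent over that box. Every entry is algebraic over them, because every $2\times2\times2$ cube has rank $4$. Hence the rank function is $m+n+p-2$.

Apply Theorem \ref{thm:main}, with parameters independent of all the $u_i,v_j,w_k$. Make $b_1,c_1$ constant as in the proof of Lemma \ref{lem:exist}. Now work over the algebraically closed field $\Bbbk'$ generated over $\Bbbk$ by the parameters and $u_1,v_1,w_1$. Then $a_1\sim f_{111}$ is constant too, and
\[
a_2\sim f_{211}\sim u_2,\qquad b_2\sim f_{121}\sim v_2,\qquad c_2\sim f_{112}\sim w_2.
\]
Dropping the index $2$, we have $P(u,v,w)\sim t$, where $t$ is $abc$, $a(b+c)$ or $(a-b)/(c-b)$. In the group case, multiplying $a,b,c$ on either side by suitable constants moves them into the identity component and changes $t$ by a constant factor. So we may assume that the group is connected, hence commutative.

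Let $a'$ be a conjugate of $a$ over $\Bbbk'(u)$. By stationarity, some automorphism sends $a$ to $a'$ and fixes $u,v,w,b,c$. It sends $t$ to an element $t'\sim t$. In each form the quotient $t'/t$ is algebraic over two of $u,v,w$. It is also algebraic over $t$, which is independent of any two of them. So $t'/t$ is constant. The same holds for conjugates of $b$ over $\Bbbk'(v)$ and of $c$ over $\Bbbk'(w)$.

In the twisted form, $(a'-b)/(a-b)$ is constant only if $a'=a$. So $a$ is rational in $u$, and by symmetry $b$ and $c$ are rational in $v$ and $w$. In the field form, $(b'+c)/(b+c)$ is constant only if $b'=b$, so $b$, and likewise $c$, is rational. There remain the factor $a$ of the field form and the three factors of the group form. The Galois group multiplies each of these by constants, which form a finite group, so a common power $N$ of these factors is rational. Thus $Q=t$ in the twisted form, and $Q=t^N$ otherwise, has one of the three required shapes over $\Bbbk'$, and $Q\sim P(u,v,w)$.

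The existence of a map $Q$ of this shape and of given complexity, with non-constant $r_s$ and with $(P,Q)$ having one-dimensional image, is a first-order statement over $\Bbbk$. Since $\Bbbk\prec\Bbbk'$, such a $Q$ exists over $\Bbbk$. Let $\overline U$ be a curve with function field $\Bbbk(P,Q)$. The inclusions of function fields give $\overline P$, $\pi$ and $q$. If the $V_s$ are lines, then $\overline U$ is rational by L\"uroth's theorem.
\end{proof}

\begin{rem}
The introduction of \cite{Levi} states this result for $d(P)<6$, whereas the theorem proved there assumes $d(P)=4$, as we do. That assumption is needed. Each of the three shapes gives $d(P)=4$, by the argument of Lemma \ref{lem:exist}, while $d(x+yz)=5$. Indeed, the four values $x_1+y_jz_k$ are independent, because a generic $2\times2$ matrix becomes singular when a suitable scalar is subtracted from all its entries. The other four values add only $x_2-x_1$.
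\end{rem}

\end{document}
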